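# Inhomogeneous topological superfluid in one-dimensional spin-orbit coupled Fermi gases: one tube versus two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a one-dimensional spin-orbit coupled Fermi gas can be topological while its order parameter oscillates spontaneously. We minimize the Bogoliubov–de Gennes energy over all order parameters at weak attraction, on rings of arbitrarily large length. For a single tube we obtain the phase boundaries in closed form. The oscillating phase is topologically trivial, but it survives at every spin-orbit coupling. At any attraction, a real order parameter that changes sign under a translation cannot be topological. Two tunnel-coupled tubes evade this obstruction. In an open set of parameters their ground states oscillate, are fully gapped, and have an unpaired Majorana mode at each end.

## I. Introduction

A one-dimensional (1D) topological superfluid is gapped in the bulk and binds a Majorana mode at each end [1]. It can be made from s-wave pairing, spin-orbit coupling and a perpendicular Zeeman field [2]. The same field favors the oscillating Fulde–Ferrell–Larkin–Ovchinnikov (FFLO) state [3], which raises the question of whether the two orders can coexist.

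Liu and Hu [4] examined this by solving the Bogoliubov–de Gennes (BdG) equations for 100 trapped atoms. They found Majorana modes only after spin-orbit coupling had removed the oscillation, and they left open whether another geometry would help. Lattice calculations also placed the two orders in separate regions [5]. A plane-wave ansatz for a tube array gave an FFLO state with nontrivial Pfaffian, but no gap [6]. The competition between intraband and interband pairing has also been studied with the density-matrix renormalization group [7].

Gapped topological Fulde–Ferrell states appear once inversion symmetry is broken explicitly [8]. Their order parameter is a plane wave of constant modulus. Topological pair-density waves have been found in two dimensions [9], and in a chain with triplet pairing and two Majorana modes per end [10]. A proposal for the Kondo–Heisenberg chain was not borne out [11]. We know of no gapped, spontaneously amplitude-modulated ground state with an unpaired Majorana mode for a 1D gas with contact attraction.

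Here we construct one, and we also settle the single-tube problem at weak coupling. We work in the zero-temperature mean-field theory of Ref. [4], without the trap, and assume no form for the order parameter. Rigorous results on translation invariance exist for pairing models without spin-orbit and Zeeman terms [12], and the Larkin–Ovchinnikov (LO) soliton lattice is known without spin-orbit coupling [13]. Neither covers the present problem.

Section II introduces the model and reduces it to a minimization over at most three complex numbers. Section III treats one tube and Sec. IV treats two. Section V concludes. The reduction is proved in the Appendix.

## II. Model Hamiltonian and BdG equations

We set $\hbar=2m=1$, take $h,\lambda>0$, and write $g=-g_{1D}>0$. In the basis $(\psi_\uparrow,\psi_\downarrow,\psi_\downarrow^\dagger,-\psi_\uparrow^\dagger)$, the BdG Hamiltonian of one tube is

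$$H_\Delta=(k^2-\mu+\lambda k\sigma_y)\tau_z-h\sigma_z+\Delta(x)\tau_++\Delta^*(x)\tau_- ,\tag{1}$$

with $k=-i\partial_x$. For two tubes we add the tunneling term $-J\rho_x\tau_z$, where the Pauli matrices $\rho$ act on the tube index. Each tube has its own order parameter, $\Delta_{1,2}=(\Delta_e\pm\Delta_o)/\sqrt2$. The normal state then splits into two sectors with chemical potentials $\mu\pm J$. The even field $\Delta_e$ pairs within a sector, and the odd field $\Delta_o$ pairs across sectors. We label the fields by $\alpha$, and $|\Delta|^2$ includes a sum over $\alpha$.

On a ring of length $L$ the energy relative to the normal state is

$$\Omega(\Delta)=\frac1g\int|\Delta|^2dx-\frac14\mathrm{Tr}\big(|H_\Delta|-|H_0|\big)=\frac1g\int|\Delta|^2dx-\frac1{2\pi}\int_0^\infty D(\omega)\,d\omega .\tag{2}$$

Here $D=\ln|\det(1+G_0V)|$, $G_0=(H_0-i\omega)^{-1}$ and $V=H_\Delta-H_0$. The stationarity condition is the gap equation of Ref. [4]. A *ground state* is a global minimizer over all complex square-integrable $\Delta$, at fixed $\mu$.

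To define the topology, continue $\Delta$ periodically. If $H_\Delta$ is gapped, let $\nu$ be the number of zero modes on the half-line $x>0$ with a hard wall, modulo 2. Thus $\nu=1$ means an unpaired Majorana mode.

The number $\nu$ is constant along any uniformly gapped family $\Delta_t$ that is locally bounded in $L^2$, uniformly in position, and continuous in $L^2$ on bounded intervals. Indeed, the in-gap states decay away from the wall at a uniform exponential rate [14]. Their spectral projections therefore vary continuously, and nonzero energies come in pairs $\pm E$.

### A. Pairing channels

Let $k_1,\dots,k_N$ be the Fermi points with positive velocities $v_1,\dots,v_N$, where $N\ge1$. The others lie at $-k_j$. We assume that no Fermi velocity vanishes.

The Fourier component of $\Delta_\alpha$ at $q=k_i-k_j$ couples the particle at $k_i$ to the hole at $k_j$ with an amplitude $c_{ij}$. The overlap of the two spinors gives

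$$|c_{ij}|^2=\frac12\Big[1+\frac{\lambda^2k_ik_j-h^2}{r_ir_j}\Big],\qquad r_j=k_j^2-\mu .\tag{3}$$

For two tubes there is an extra factor $1/2$, and $\mu$ is that of the sector containing $k_j$. We group the pairs $(i,j)$ into *channels* $n=(\alpha,q_n)$, with weights

$$w_n=\sum_{(i,j)\in n}w_{ij},\qquad w_{ij}=\frac{|c_{ij}|^2}{\pi(v_i+v_j)} .\tag{4}$$

Write the second-order part of $(2\pi)^{-1}\int_\Lambda^\infty D\,d\omega$ as $\langle\Delta,\chi_\Lambda\Delta\rangle$. The susceptibility $\chi_\Lambda$ is diagonal in $q$ and, by tube-exchange symmetry, in $\alpha$. Contour integration gives

$$\|G_0(x)\|\le C\frac{\kappa(\omega)}{\omega}e^{-c\kappa(\omega)|x|},\qquad \kappa(\omega)=\min(\omega,\sqrt\omega).\tag{5}$$

For $\omega\le1$, each Fermi point moving in the direction of $x$ contributes $(i/v_j)e^{\pm ik_jx-\omega|x|/v_j}$ times a projector. The remainder is $O(\omega e^{-c\omega|x|}+e^{-c|x|})$.

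In the product $G_0(x)G_0(-x)$, the remainder terms have a bounded integral over $x$. The main terms give $2\,\mathrm{Re}\,|c_{ij}|^2/[\omega(v_i+v_j)+iv_iv_j(q-k_i+k_j)]$. Integrating over $\omega$, we obtain for $\Lambda\le1$

$$\chi^\alpha_\Lambda(q)=\sum_{ij}w_{ij}\ln\left|\frac{1+i\bar v_{ij}(q-k_i+k_j)}{\Lambda+i\bar v_{ij}(q-k_i+k_j)}\right|+\chi_{\rm reg},\qquad \bar v_{ij}=\frac{v_iv_j}{v_i+v_j}.\tag{6}$$

The sum runs over the pairs coupled by $\Delta_\alpha$. The term $\chi_{\rm reg}$ is bounded, and it is continuous in $q$, in the band parameters, and in $\Lambda$ down to $\Lambda=0$.

### B. Reduction at weak coupling

We allow the band parameters to depend on $g$, provided they converge as $g\to0$. The channels with the largest limiting weight are called *dominant*. Choose one of them and define the pairing scale $\Lambda_0$ by $g\chi_{\Lambda_0}(q_n)=1$, so that $\ln(1/\Lambda_0)=1/(gw_n)+O(1)$. For every dominant channel put

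$$s_n=\lim_{g\to0}\big[1/g-\chi_{\Lambda_0}(q_n)\big].$$

Given complex amplitudes $a=(a_n)$ in the dominant channels, let $\Phi_a$ be the order parameter with Fourier components $\Lambda_0a_ne^{iq_nx}$. Let $A_{ij}=c_{ij}a_n$ if $(i,j)$ lies in a dominant channel $n$, and $A_{ij}=0$ otherwise. With $v=\mathrm{diag}(v_j)$ and $\hat A=v^{-1/2}Av^{-1/2}$, define

$$\mathcal D=\begin{pmatrix}-iv\partial&A\\A^\dagger&iv\partial\end{pmatrix},\qquad M(\omega,a)=\begin{pmatrix}-\omega v^{-1}&-i\hat A\\ i\hat A^\dagger&\omega v^{-1}\end{pmatrix}.\tag{7}$$

The operator $\mathcal D$ is the usual linearized (Andreev) Hamiltonian. The equation $\mathcal D\psi=i\omega\psi$ reads $\varphi'=M\varphi$ for $\varphi=v^{1/2}\psi$. Since $M$ is Hermitian, $\mathcal D$ with constant $a$ is gapped exactly when $\det A\ne0$.

Let $\gamma=\frac12\mathrm{tr}|M|$. The effective potential is $F=\lim_{K\to\infty}F_K$, where

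$$F_K(a)=\sum_n(s_n+w_n\ln K)|a_n|^2-\frac1\pi\int_0^K[\gamma(\omega,a)-\gamma(\omega,0)]\,d\omega .\tag{8}$$

If each row and column of $A$ has at most one nonzero entry, $M$ splits into $2\times2$ blocks and the integral is elementary:

$$F=\sum_n|a_n|^2\Big\{s_n+\sum_{(i,j)\in n}w_{ij}\Big[\ln\frac{\beta_{ij}|a_n|}2-\frac12\Big]\Big\},\qquad \beta_{ij}=\frac{2\sqrt{v_iv_j}\,|c_{ij}|}{v_i+v_j}.\tag{9}$$

The block $(i,j)$ has the gap $\beta_{ij}|a_n|$.

**Theorem 1.** Suppose that:

- (a) The limits $s_n$ are finite, and the dominant momenta are among $0,\pm Q$.
- (b) Each dominant channel contains the same pairs at small $g$ as in the limit. It has no matrix element between a particle and a hole at Fermi points moving in the same direction.
- (c) The minima of $F$ form a single orbit $\mathcal T$ under $a_n\to e^{i(\phi+q_nx_0)}a_n$, and $\det A\neq0$ on $\mathcal T$.

Let $g\to0$ and $L\Lambda_0\to\infty$ in any manner. Then every ground state has the following properties.

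1. For each fixed $b$, $\ \min_{a\in\mathcal T}\Lambda_0^{-1}\int_I|\Delta-\Phi_a|^2dx\to0$, uniformly over all intervals $I$ of length $b/\Lambda_0$.
2. The bulk gap is $(E_*+o(1))\Lambda_0$, where $E_*>0$ is the gap of $\mathcal D$ on $\mathcal T$.
3. Eventually $\nu=N$ mod 2.

Statement 1 holds on every interval, so it also excludes isolated solitons in an arbitrarily long ring. We abbreviate it by saying that $\Delta$ is *locally* $\Phi_a$.

## III. Phase diagram of a single tube

### A. Phase diagram at weak coupling

For $\mu>h$ define

$$t=\frac{\mu+\sqrt{\mu^2-h^2}}h,\qquad \lambda_c^2=\frac{4h}{t-2/t+\sqrt{9t^2-8}},\qquad Q^2=\lambda^2+\frac{2h}t .\tag{10}$$

**Theorem 2.** Fix $h$, $\lambda$, and a chemical potential $\mu\ne\pm h$ above the band bottom. If $\mu>h$, assume $\lambda\ne\lambda_c$. For small $g$ and large $L\Lambda_0$, every ground state is gapped and is as follows.

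| Region | Local order parameter | $\nu$ |
|---|---|---|
| $-h<\mu<h$ | uniform | 1 |
| $\mu<-h$ | uniform | 0 |
| $\mu>h$, $\lambda>\lambda_c$ | uniform | 0 |
| $\mu>h$, $\lambda<\lambda_c$ | $\propto e^{i\phi}\cos Q(x+x_0)$ | 0 |

In the first and last rows the gap is $(2+o(1))\Lambda_0$.

*Proof.* The Fermi points satisfy $r^2-\lambda^2r-W=0$, where $W=h^2+\lambda^2\mu$. With $d=r_1-r_2$ the difference of the two roots, the velocities are $v_j=d\,|k_j/r_j|$.

For $|\mu|<h$ we have $N=1$, and the only channel is $q=0$. Otherwise $N=2$, and the uniform channel, with weight $w_0$, competes with the channels $\pm(k_1-k_2)$, each with weight $w_Q=w_{12}$.

For $\mu<-h$ both points lie in the lower band and $k_2<0$. Put $\tan\theta_j=\lambda|k_j|/h$. Equation (3) gives $|c_{jj}|^2=\sin^2\theta_j$ and $|c_{12}|^2=\sin^2[(\theta_1-\theta_2)/2]$. Hence

$$w_Q<\frac{1-\cos\theta_1}{2\pi v_1}<\frac{\sin^2\theta_1}{2\pi v_1}<w_0 .$$

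For $\mu>h$ we have $r_1r_2=-W<0$ and $k_1k_2=p$, where $p=\sqrt{\mu^2-h^2}$. It follows that $k_1-k_2=Q$, and

$$w_0=\frac{\lambda^2(v_1+v_2)}{2\pi d^2},\qquad v_1+v_2=\frac{dQ(\mu+p)}W,\qquad |c_{12}|^2=\frac{2h^2+\lambda^2(\mu-p)}{2W}.$$

With $y=\lambda^2/h$, these give

$$\frac{w_0}{w_Q}=\frac{2yt^3(yt+2)}{(2t+y+yt^2)(2t+y)} .\tag{11}$$

This ratio is below one exactly when

$$(2t^2+1)(t^2-1)y^2+2t(t^2-2)y-4t^2<0,$$

which is the condition $\lambda<\lambda_c$.

We now check the hypotheses of Theorem 1. Inversion symmetry gives $s_n=0$ for all dominant channels. Particles and holes moving in the same direction differ in momentum by $\pm(k_i+k_j)$. The only possible coincidence with a dominant momentum is $2k_2=Q$, and there the overlap (3), with $k_j\to-k_j$, vanishes.

Finally, Eq. (9) applies. It has a unique nonzero minimum in each $|a_n|$, with $|a_Q|=|a_{-Q}|$ in the LO case. The minima therefore form one orbit, on which $\det A\ne0$. For a channel consisting of a single pair, the minimum is at $\beta_{ij}|a_n|=2$. ∎

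As $\mu\downarrow h$, the denominator in Eq. (10) vanishes and $\lambda_c\to\infty$. Thus **at sufficiently weak attraction, no spin-orbit coupling removes the LO phase**. It occupies a window $h<\mu<\mu_c$ next to the topological phase, with

$$\mu_c-h\simeq\frac{h^3}{18\lambda^4}\qquad(\lambda^2\gg h).$$

A window this narrow is easily missed in a small trapped cloud. For $\mu\gg h$ the boundary is $\lambda_c\sqrt\mu\simeq h/\sqrt2$. At $h=0.4E_F$ and $\mu=E_F$, Eq. (10) gives $\lambda_ck_F/E_F\approx0.29$. This is of the same order as the threshold between 0.3 and 0.6 found at moderate coupling in Ref. [4].

### B. Majorana fermions at arbitrary coupling

The triviality of the LO phase is not special to weak attraction.

**Theorem 3.** Let $\Delta$ be bounded and real up to a constant phase, with $\Delta(x+x_0)=-\Delta(x)$ for some $x_0$. If $H_\Delta$ is gapped, then $\nu=0$. This holds for one or two tubes.

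*Proof.* For real $\Delta$, the chiral operator $S=\tau_y\sigma_y$ anticommutes with $H_\Delta$ [15]. Let $z(\Delta)$ be the trace of $S$ on the zero modes of the half-line problem, so that $\nu=z$ mod 2.

Pairs of states at $\pm E$ contribute nothing to the trace of $S$. The continuity argument of Sec. II therefore applies to $z$, and sliding $\Delta$ by $x_0$ gives $z(\Delta)=z(-\Delta)$. Conjugation by $\tau_z$ sends $\Delta\to-\Delta$ and $S\to-S$, so $z(-\Delta)=-z(\Delta)$. Hence $z=0$. ∎

The theorem covers the cosine and the soliton lattice alike, whether or not they are self-consistent. A real oscillating order parameter can be topological only if it loses this sign-reversing symmetry. A uniform component breaks the symmetry, and in two tubes the energy requires such a component.

## IV. Phase diagram of two coupled tubes

We choose $\mu+J=h+\delta$ with $0<\delta\ll J\ll h$. The bonding sector then has Fermi points $k_1$ in its lower band and $k_2$ in its upper band. The antibonding sector has one point $k_3<k_1$ in its lower band. Thus $N=3$.

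In this section $Q=k_3-k_2$. We define $\Lambda_0$ by the channel $(o,Q)$ and put

$$s=1/g-\chi^e_{\Lambda_0}(0).$$

**Theorem 4.** There are $J$, $\delta$ and $s_0$ with the following property. Fix $s_2>s_1\ge s_0$. For every small $g$, the values of $\lambda$ with $h/2<\lambda^2<3h/2$ and $s_1<s<s_2$ form a nonempty open set. For these values and large $L\Lambda_0$, every ground state is locally

$$\Delta_{1,2}(x)=e^{i\phi}\big[\Delta_u\pm\Delta_Q\cos Q(x+x_0)\big],\qquad 0<\Delta_u<\Delta_Q .\tag{12}$$

Both amplitudes and the bulk gap are of order $\Lambda_0$, and $\nu=1$.

*Proof.* We first identify the dominant channels, and then minimize $F$.

*Channels.* Let $w_0=w_{11}+w_{22}+w_{33}$ and $w_Q=w_{32}$. The remaining channels have weights $w_{12}$ and $w_{13}$. With $\tan\theta_j=\lambda k_j/h$, Eq. (3) gives, as $\delta\to0$,

$$w_{22}\to0,\qquad w_{jj}\to\frac{\sin^2\theta_j}{4\pi v_j},\qquad w_{j2}\to\frac{1+\cos\theta_j}{4\pi v_j}\qquad(j=1,3).$$

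For $\lambda^2<2h$, both $\theta$ and $v$ increase with $k$ in the lower band. Hence $w_{32}>w_{12}$.

If next $J\to0$, then $\cos\theta_{1,3}\to h/(h+\lambda^2)$, and

$$\frac{w_0}{w_Q}\to\frac{2\lambda^2}{h+\lambda^2},\qquad \frac{w_{13}}{w_Q}\to\frac{\lambda^2}{h+\lambda^2}.$$

The first ratio runs from $2/3$ to $6/5$ over our range of $\lambda$. Fix a small $J$ and then a small $\delta$. Throughout the range, $w_Q$ exceeds $w_{12}$ and $w_{13}$, while $w_Q-w_0$ changes sign.

By Eq. (6), $s=(w_Q-w_0)\ln(1/\Lambda_0)+O(1)$, and $s$ is continuous in $\lambda$. So for small $g$ it takes every value between $s_1$ and $s_2$.

Any sequence of such parameters with $g\to0$ has a subsequence on which $\lambda$ and $s$ converge, with $w_0=w_Q$ in the limit. The dominant channels are then $(e,0)$ and $(o,\pm Q)$. Condition (b) holds because $k_1-k_3<Q<k_2+k_3$ and $0<k_2<k_1$.

*Minimization.* Call the amplitudes $a_0$ and $a_\pm$. Rotate the spin about $z$ so that $\sigma_y\to\sigma_x$. The lower and upper particle spinors are then $(\cos\frac\theta2,-\sin\frac\theta2)$ and $(\sin\frac\theta2,\cos\frac\theta2)$. The corresponding hole spinors are $(-\sin\frac\theta2,\cos\frac\theta2)$ and $(\cos\frac\theta2,\sin\frac\theta2)$. Therefore

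$$A=\frac1{\sqrt2}\begin{pmatrix}-a_0\sin\theta_1&0&0\\0&a_0\sin\theta_2&\bar c\,a_-\\0&\bar c\,a_+&-a_0\sin\theta_3\end{pmatrix},\qquad \bar c=\cos\frac{\theta_2+\theta_3}2 .\tag{13}$$

The first band decouples, and

$$F=|a_0|^2\Big\{s+w_{11}\Big[\ln\frac{\beta_{11}|a_0|}2-\frac12\Big]\Big\}+F_{23}(a_0,a_+,a_-),\tag{14}$$

where $F_{23}$ does not depend on $s$. The function $F$ grows faster than quadratically (Appendix, step 3). As $s\to\infty$, its minima therefore approach $a_0=0$ and the nondegenerate minimum $|a_\pm|=2/\beta_{23}$ of Eq. (9).

Near these points the 2–3 block is gapped, so $F_{23}$ is real analytic. Gauge and translation invariance imply that it depends on the phases only through $\vartheta=2\arg a_0-\arg a_+-\arg a_-$. It has the expansion

$$F_{23}=F_{23}(0,a_+,a_-)+|a_0|^2(u_1-u_2\cos\vartheta)+O(|a_0|^4),$$

where $u_{1,2}$ are smooth functions of $|a_\pm|$.

We claim that $u_2>0$. Take $a_\pm>0$. Up to an overall sign and a unitary transformation, $M$ has diagonal blocks $\pm\omega v^{-1}$ and off-diagonal block $\hat A$. At $a_0=0$, its 2–3 part consists of two $2\times2$ blocks. Their positive and negative eigenvectors are $(\cos\xi_l,\sin\xi_l)$ and $(-\sin\xi_l,\cos\xi_l)$, with $0<\xi_l\le\pi/4$ for $l=1,2$.

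The second-order change of $\gamma$ is a sum of squared matrix elements between positive and negative eigenvectors, divided by positive gaps. One of the two nonzero elements is

$$\hat A_{22}\cos\xi_1\cos\xi_2-\hat A_{33}^*\sin\xi_1\sin\xi_2,$$

and the other has 2 and 3 interchanged. Both cross terms are positive multiples of $-\mathrm{Re}(\hat A_{22}\hat A_{33})$, which by Eq. (13) is a positive multiple of $|a_0|^2\cos\vartheta$. Since $\gamma$ enters $F$ with a minus sign, $u_2>0$.

Now put $|a_0|^2=\epsilon z$ with $\epsilon=e^{-2s/w_{11}}$. Absorbing a constant in $u_1$, Eq. (14) becomes

$$F=F_{23}(0,a_+,a_-)+\epsilon z\Big[\frac{w_{11}}2\ln z+u_1-u_2\cos\vartheta\Big]+O(\epsilon^2z^2).\tag{15}$$

Comparison with $a_0=0$ shows that $z$ is bounded at a minimum. The coefficient of $\epsilon$ has a unique, nondegenerate minimum, at $\vartheta=0$ and $z>0$. By the implicit function theorem, $F$ has a unique minimum in $(|a_+|,|a_-|,z,\vartheta)$ for large $s$, uniformly over our range of $\lambda$.

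Reflection exchanges $a_\pm$, and complex conjugation reverses $\vartheta$. Uniqueness therefore forces $|a_+|=|a_-|$ and $\vartheta=0$. This set is a single orbit, and it gives Eq. (12) with $\Delta_u/\Delta_Q$ of order $e^{-s/w_{11}}$. On it $\det A\ne0$ by Eq. (13). Theorem 1 with $N=3$ completes the proof. ∎

The odd field gaps bands 2 and 3 by LO pairing but leaves band 1 untouched. The Cooper logarithm of band 1, the term $|a_0|^2\ln|a_0|$ in Eq. (14), then forces a nonzero uniform component. That component completes the gap and breaks the symmetry of Theorem 3.

The profile (12) changes sign periodically in each tube, and its modulus oscillates. The Hamiltonian has both translation and inversion symmetry, so the modulation is spontaneous.

## V. Conclusions

In a single tube at weak coupling, away from the phase boundaries, the topological ground state is locally uniform and the oscillating ground state is trivial. This proves, for the untrapped gas, what Ref. [4] observed numerically. Spin-orbit coupling narrows the LO phase but does not eliminate it. With a second tube, the two orders coexist in the global ground state, without an in-plane field.

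These are mean-field statements. They omit Hartree terms, the trap, and the phase fluctuations that make the order algebraic in a strictly 1D gas. The region covered by Theorem 4 is a strip in which $w_Q-w_0=O(g)$. We expect the phase to continue throughout the side $w_Q>w_0$, with an exponentially smaller topological gap, but we have not proved this.

## Appendix: Proof of Theorem 1

Constants $C,c$ are independent of $g$ and of the ring length. We write $\mathcal K_\Lambda=1/g-\chi_\Lambda$.

### 1. Expansion of the energy

Let $\kappa=\kappa(\Lambda)$, assume $\kappa L\ge3$, and define

$$\|\Delta\|_\Lambda^2=\sup_y\ \kappa\int_y^{y+1/\kappa}|\Delta|^2dx .$$

For $\omega\ge\Lambda$, Eq. (5) and the Cauchy–Schwarz inequality give

$$\sup_x\int\|G_0(x-y)\|\,|\Delta(y)|\,dy\le C\frac{\|\Delta\|_\Lambda}\Lambda\Big(\frac\Lambda\omega\Big)^{1/2}.\tag{A1}$$

Suppose $\|\Delta\|_\Lambda\le c_0\Lambda$, with $c_0$ small. Then the Born series for $G=(H_\Delta-i\omega)^{-1}$ converges for $\omega\ge\Lambda$, and $\|G(x,x)\|\le C\kappa(\omega)/\omega$.

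Split the energy as $\Omega=\langle\Delta,\mathcal K_\Lambda\Delta\rangle+R_>+R_<$. Here $R_>$ contains the fourth and higher orders at $\omega>\Lambda$, and $R_<$ contains all frequencies $\omega<\Lambda$. Under a variation $\delta\Delta$,

$$|\delta R_>|\le C\kappa\Big(\frac{\|\Delta\|_\Lambda}{\Lambda}\Big)^3\int|\delta\Delta|,\qquad |\delta R_<|\le C\kappa\int|\delta\Delta| .\tag{A2}$$

The first bound follows by integrating $\kappa(\omega)/\omega$ times the cube of (A1). For the second, note that $\delta R_<=-(2\pi)^{-1}\mathrm{Tr}[\arctan(\Lambda/H_\Delta)\,\delta V]$ and

$$\Big|\arctan\frac\Lambda E-\frac{\Lambda E}{E^2+\Lambda^2}\Big|\le\frac{C\Lambda^2}{E^2+\Lambda^2}.$$

Both rational functions are controlled by $\Lambda G$ at $\omega=\Lambda$, whose diagonal is $O(\kappa)$.

The same splitting bounds the particle density for $\Lambda\le1$. The first-order Born term does not contribute to it, so it differs from the free density by $O(\Lambda\ln(e/\Lambda))$ and is bounded.

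Equation (5) also gives the kernel bound

$$|x|\,|\chi_\Lambda(x)|\le C(\kappa/\Lambda)e^{-c\kappa|x|}.\tag{A3}$$

The kernels on the ring and on the line differ by at most $C(\kappa/\Lambda)L^{-1}e^{-c\kappa L}$.

Ground states exist. For large $L^2$ norm, choose $\Lambda$ of order $\|\Delta\|_{L^2}^{4/3}$ in (A2). The remainders are then subquadratic, so $\Omega$ is coercive, and its trace term is weakly continuous.

### 2. A priori bound

Call a field *regular* if $\|\Delta\|_{\Lambda_0}\le C\Lambda_0$ and $|\mathcal K_{\Lambda_0}\Delta|\le C\Lambda_0$ almost everywhere. Replacing $\Lambda_0$ by a fixed multiple changes only the constant.

By (A3), regularity is preserved by cutoffs $\zeta$ with $|\zeta|\le1$ and $|\zeta'|\le C\Lambda_0$. It is also preserved by sums, and by moving a cut-off piece to another ring. A field $\Phi_a$ is regular if $a$ is a bounded Lipschitz function of $X=\Lambda_0x$. For two regular fields, (A2) gives

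$$|\Omega(\Delta')-\Omega(\Delta)|\le C\Lambda_0\int|\Delta'-\Delta|\,dx .\tag{A4}$$

*Every ground state is regular.* Let $\Lambda$ be the smallest scale not below $\Lambda_0$ from which onward $\|\Delta\|_\Lambda\le c_0\Lambda/2$. Minimality and (A2) give $|\mathcal K_\Lambda\Delta|\le C\kappa$.

If $\Lambda>\Lambda_0$, then $\|\Delta\|_\Lambda=c_0\Lambda/2$. Take a cutoff $\zeta$ of width $3/\kappa$ that equals one on the interval attaining this norm. By (A3), $|\mathcal K_\Lambda(\zeta\Delta)|\le C\kappa$. Pairing with $\zeta\Delta$ gives

$$\min_q\mathcal K_\Lambda(q)\cdot\frac{c_0^2\Lambda^2}{4\kappa}\le C\Lambda ,$$

so $\min_q\mathcal K_\Lambda\le C$. But Eq. (6) gives $\min_q\mathcal K_\Lambda\ge c\ln(\Lambda/\Lambda_0)-C$ for $\Lambda\le1$, and $\mathcal K_\Lambda\ge1/g-C$ for $\Lambda\ge1$. Hence $\Lambda\le C\Lambda_0$, as required.

### 3. Short rings

Consider regular fields on a ring of length $\ell/\Lambda_0$, with $\ell\ge3$ fixed. The form $\langle\Delta,\mathcal K_{\Lambda_0}\Delta\rangle/\Lambda_0$ is bounded.

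By Eq. (6), its multiplier is bounded below, and it diverges unless $q$ stays within $O(\Lambda_0)$ of a dominant momentum. Along a subsequence, therefore, $\Lambda_0^{-1}\int|\Delta-\Phi_{a(X)}|^2dx\to0$ for some square-integrable *envelope* $a(X)$. We may also assume that the phases $e^{ik_j\ell/\Lambda_0}$ converge.

Take $\Lambda=K\Lambda_0$ with $K$ large.

**High frequencies.** By (A2), $R_>/\Lambda_0=O(\ell/\sqrt K)$. Up to the ring correction $O(e^{-cK\ell})$, the multiplier at $q_n+\Lambda_0p$ tends to

$$s_n+\sum_{(i,j)\in n}w_{ij}\ln|K+i\bar v_{ij}p|\ \ge\ s_n+w_n\ln K .$$

For a Lipschitz envelope, the excess over $s_n+w_n\ln K$ contributes nothing as $K\to\infty$.

**Low frequencies.** From here on we measure $\omega$ in units of $\Lambda_0$. At fixed $\omega>0$, the operator $|G_0|^{1/2}V|G_0|^{1/2}$ has bounded Hilbert–Schmidt norm. The part involving momenta farther than $R\Lambda_0$ from the Fermi points is uniformly small for large $R$.

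By (b), the remaining finite matrix converges to that of $\mathcal D$ and its particle-hole image. The boundary condition of $\mathcal D$ is twisted by a diagonal unitary matrix $\Theta$.

Since $\mathrm{Tr}\,G_0V=0$, the determinant equals its regularized version, which is continuous in the Hilbert–Schmidt norm [16]. Thus

$$D\to2\ln\left|\frac{\det(\Theta^{-1}U_a-1)}{\det(\Theta^{-1}U_0-1)}\right|,\tag{A5}$$

where $U_a$ propagates $\varphi'=M\varphi$ around the ring. This is the standard transfer-matrix form of the determinant [16]. It follows by differentiating with respect to the strength of $a$, and it has no extra factor because the perturbation is off-diagonal.

The limit commutes with the frequency integral. Indeed, the difference between $D$ at $\omega$ and at $K$ is at most $C\ln(2K/\omega)$ times the traces of $\Lambda^2(H^2+\Lambda^2)^{-1}$ for $H=H_\Delta$ and $H_0$. These traces are $O(K\ell)$ by step 1.

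**A local form of the determinant.** With $\Sigma=\mathrm{diag}(-1,1)$, solutions satisfy

$$(\varphi^\dagger\Sigma\varphi)'=2\omega\,\varphi^\dagger v^{-1}\varphi.$$

Hence $|M|\ge\omega/v_{\max}$. Also, $\Theta^{-1}U_a$ has $N$ eigenvalues of modulus at least $e^{\omega\ell/v_{\max}}$, and $N$ of modulus at most $e^{-\omega\ell/v_{\max}}$. Keeping only the product of the large eigenvalues in (A5) changes the frequency integral by $O(1/\ell)$.

Let $P(X)$ project orthogonally onto the growing solutions, and let $\Pi(X)$ be the positive spectral projection of $M$. The logarithm of that product is $\int\mathrm{tr}(MP)\,dX$, and

$$\mathrm{tr}\,MP=\gamma-\mathrm{tr}\,|M|(P-\Pi)^2,\qquad P'=(1-P)MP+PM(1-P).\tag{A6}$$

We also need $F_K$ to increase with $K$. Write $\gamma=\max_P\mathrm{tr}\,MP$ and apply the first identity in (A6) to $M(\omega,0)$. Completing the square in the off-diagonal block of $P$ gives

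$$\gamma(\omega,a)-\gamma(\omega,0)\le\frac\pi\omega\sum_nw_n|a_n|^2,$$

which is the required monotonicity. The right side is also the leading term at large $\omega$, with error $O(\omega^{-3})$, so $F$ is finite. Finally, $F\ge F_K\ge(c\ln K-C)|a|^2-CK|a|$ for every $K\ge1$, so $F$ grows faster than quadratically.

**Lower bound.** Let $F_*=\min F$. Letting $K\to\infty$ by monotone convergence, we obtain

$$\liminf\frac{\Omega}{\Lambda_0}\ge\ell F_*+\int e(X)\,dX-\frac C\ell ,\tag{A7}$$

with the nonnegative excess density

$$e=F(a)-F_*+\frac1\pi\int_1^2\mathrm{tr}\,|M|(P-\Pi)^2d\omega .$$

**Upper bound.** Suppose that $a(X)\in\mathcal T$, $|a'|\le C/\ell$, and $\ell$ is large. By (c), $M$ has a gap of order $1+\omega$, and $\|\Pi'\|\le C/[\ell(1+\omega)]$.

In a frame moving with $\Pi$, the Riccati equation for $P$ is damped at the rate of this gap and driven by $\Pi'$. A ball of radius $C/[\ell(1+\omega)^2]$ around $\Pi$ is therefore invariant and contains $P$. Equation (A6) then gives

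$$\limsup\Omega(\Phi_a)/\Lambda_0\le\ell F_*+C/\ell .\tag{A8}$$

**Cost of a defect.** Call an interval $I$ *$\eta$-good* if $a$ is within $\eta$, in $L^2(I)$, of a constant in $\mathcal T$. We claim that an interval of length $b$ that is not $\eta$-good has $\int_Ie\ge\delta(b,\eta)>0$.

Otherwise take a sequence with $\int_Ie\to0$. Then $\mathrm{dist}(a,\mathcal T)\to0$ in $L^2(I)$, and $P-\Pi\to0$ in $L^2(I)$ at suitably chosen $\omega\in[1,2]$. By (A6), $\|P'\|\le C\|M\|\,\|P-\Pi\|$. So $P$, and hence $\Pi$, approaches a constant.

But $\Pi$ determines $a$. Its range is positive for $\Sigma$, so it is a graph $\varphi_1=Z\varphi_2$ with $\|Z\|<1$. Invariance under $M$ reads

$$i(\hat A+Z\hat A^\dagger Z)=-\omega(v^{-1}Z+Zv^{-1}),$$

which fixes $\hat A$ continuously in terms of $Z$. Thus $a$ approaches a constant in $\mathcal T$, a contradiction.

### 4. Exchanging pieces of two rings

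Let two rings each contain a copy of an interval $I$. Let $\Delta^{(1)}$ and $\Delta^{(2)}$ be regular fields that agree on two collars of length $b/\Lambda_0$ at the ends of $I$. Exchanging the fields on $I$ produces $\tilde\Delta^{(1)}$ and $\tilde\Delta^{(2)}$, with

$$\Omega(\tilde\Delta^{(1)})+\Omega(\tilde\Delta^{(2)})\le\Omega(\Delta^{(1)})+\Omega(\Delta^{(2)})+C\Lambda_0/b .\tag{A9}$$

This is a version of IMS localization [17]. Take the product of the two fermionic ground states, each of definite parity. Rotate the field operators of the two rings into each other by an angle $\theta(x)$. The angle rises from 0 to $\pi/2$ across one collar and returns to 0 across the other.

The rotation exchanges the rings between the collars. It leaves the pairing term invariant on the collars, where the fields agree. Terms linear in $\theta'$ transfer one fermion between the rings and have zero expectation. The remaining cost is $\int\theta'^2(n_1+n_2)\,dx\le C\Lambda_0/b$, because the densities $n_{1,2}$ are bounded. The variational principle gives (A9).

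### 5. Proof of statement 1

Take ground states with $g\to0$ and $L\Lambda_0\to\infty$, and place the origin at an arbitrary point of each ring. Apply step 3 to cut-off pieces and pass to a diagonal subsequence. This gives a locally square-integrable envelope $a(X)$ on the whole line. It suffices to show that $a$ is a constant in $\mathcal T$.

Choose $\ell\gg b\ge1$, and put collars of scaled length $b$ at the ends of $[-\ell,\ell]$. Suppose that on the unit neighborhoods of the two collars, $a$ is within $\eta$ in $L^2$ of constants $a^\pm\in\mathcal T$.

On an auxiliary ring of scaled length $4\ell$, choose a field $\Phi$ whose envelope lies in $\mathcal T$, equals $a^\pm$ on these neighborhoods, and has slope $O(1/\ell)$. This is possible because $\mathcal T$ is a connected torus that is invariant under translations.

Using a cutoff, change $\Delta$ so that it equals $\Phi$ on the collars. By (A4), this costs at most $(C\sqrt b\,\eta+o(1))\Lambda_0$. Now exchange the two fields on $[-\ell,\ell]$.

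The new field on the long ring has energy at least $\Omega(\Delta)$, because $\Delta$ is a ground state. The new field on the short ring is regular, and its envelope equals $a$ for $|X|<\ell-b-1$. Combining (A7), (A8) and (A9), we find

$$\int e\,dX\le C\Big(\frac1\ell+\frac1b+\sqrt b\,\eta\Big).\tag{A10}$$

First take $b=1$ and arbitrary $a^\pm$. Regularity gives $\eta\le C$, so the integral is bounded independently of $\ell$. By the cost of a defect, for any given length and tolerance there cannot be infinitely many disjoint intervals that fail to be good. All such intervals sufficiently far from the origin are therefore good.

We may now choose $b$ large, then $\eta$ small, and then $\ell$ large. This makes the right side of (A10) arbitrarily small. Hence every bounded interval is good at every tolerance, and $a$ is a constant in $\mathcal T$.

### 6. Gap and Majorana modes

For constant $a$, project $H_{\Phi_a}$ onto the states of $H_0$ with $|E|\le R\Lambda_0$. The Schur complement of the other states is $O(\Lambda_0/R)$ at energies of order $\Lambda_0$. By (b), the projected operator divided by $\Lambda_0$ converges to the cut-off version of $\mathcal D$ and its particle-hole image. So the gap of $H_{\Phi_a}$, in units of $\Lambda_0$, converges to that of $\mathcal D$, uniformly for bounded $a$.

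Next let $\Delta$ be within $\eta$ of some $\Phi_a$, with $a\in\mathcal T$, on every interval of scaled length $b$. Equation (5) and the Cauchy–Schwarz inequality give

$$\|V_f\psi\|\le C\frac{\|f\|_{\Lambda_0}}{\Lambda_0}\,\|(H_0-i\Lambda_0)\psi\| ,$$

where $V_f$ is the pairing term of a field $f$.

Localize $\psi$ with a partition $\sum_m\zeta_m^2=1$ subordinate to these intervals. On states of energy $O(\Lambda_0)$, the commutators cost $O(\Lambda_0/b)$, and replacing $\Delta$ by $\Phi_a$ costs $O(\eta\Lambda_0)$. The gap is therefore at least $(E_*-C\eta-C/b-o(1))\Lambda_0$. A cut-off Bloch wave of $H_{\Phi_a}$ gives the matching upper bound. This proves statement 2.

For statement 3, the constants approximating $\Delta$ on overlapping intervals are close to one another. Interpolate their phases to obtain a slowly varying envelope in $\mathcal T$, and deform $\Delta$ linearly into the corresponding field. Then scale the phases continuously to zero. Every intermediate field is locally close to some $\Phi_a$, so the gap stays open and $\nu(\Delta)=\nu(\Phi_a)$.

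Finally, include the uniform channel among the amplitudes if it is not already dominant. It satisfies (b), because the Fermi momenta within a sector are nonzero and distinct in modulus.

The determinant of $A$ is a nonzero polynomial in the complex amplitudes, so the complement of its zero set is connected. We can therefore deform $\Phi_a$, keeping the gap open, into a weak uniform field. By the criterion $h^2>\mu^2+|\Delta|^2$ of Ref. [2], each sector is then topological exactly when it has one right-moving Fermi point. Otherwise it has zero or two. Hence $\nu=N$ mod 2. ∎
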